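\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\t}{\mathtt{t}}

\title[Samelson products and Hessians]{Samelson products in $p$-regular exceptional Lie groups via Hessians of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip 16pt

\begin{abstract}
A short proof is given of the theorem of Hasui, Kishimoto and Ohsita which decides when two sphere factors of a $p$-regular exceptional Lie group have a nonzero Samelson product. All groups and primes are treated at once, and no invariant of the Weyl group is written down except the quadratic form.
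\end{abstract}

\maketitle

\section{Introduction and statement of the result}

The commutator map of a loop space $X$ gives rise to the Samelson product
$$\langle-,-\rangle:\pi_m(X)\otimes\pi_n(X)\to\pi_{m+n}(X).$$
We are concerned with the case where $X$ is the localization $G_{(p)}$ of a compact, simply connected, simple Lie group $G$ at a prime $p$. Rationally, $G$ is a product of spheres $S^{2k-1}$, where $k$ runs through the degrees of its Weyl group. The list $\t(G)$ of these degrees is the type of $G$, and we write $h$ for its largest entry. The exceptional groups have the following types.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
\hline
$G$&$\t(G)$\\\hline
$\mathrm{G}_2$&$2,6$\\
$\mathrm{F}_4$&$2,6,8,12$\\
$\mathrm{E}_6$&$2,5,6,8,9,12$\\
$\mathrm{E}_7$&$2,6,8,10,12,14,18$\\
$\mathrm{E}_8$&$2,8,12,14,18,20,24,30$\\\hline
\end{tabular}
\end{center}
The group $G$ is called $p$-regular if the splitting into spheres already holds at $p$:
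\begin{equation}
\label{splitting}
G_{(p)}\simeq\prod_{k\in\t(G)}S^{2k-1}_{(p)}.
\end{equation}
This happens exactly when $p\ge h$ \cite{Se,Ku}, which for an exceptional group means $p>h$. We then denote by $\epsilon_{2k-1}\in\pi_{2k-1}(G_{(p)})$ the inclusion of a factor, and ask which of the products $\langle\epsilon_{2i-1},\epsilon_{2j-1}\rangle$ vanish.

For the classical groups, the answer comes from the calculation of Bott \cite{B} and, in the even orthogonal case, from the work of Kishimoto and Tsutaya \cite{KT}. For the exceptional groups, Hamanaka and Kono \cite{HK} showed that the product is nonzero when $i+j=p+1$, and Kaji and Kishimoto \cite{KK} found further nonzero products. The complete answer, which had been conjectured by Kono, is the following.

\begin{theorem}
[Hasui, Kishimoto and Ohsita \cite{HKO}]
\label{main}
Suppose that the exceptional Lie group $G$ is $p$-regular, and let $i,j\in\t(G)$. Then $\langle\epsilon_{2i-1},\epsilon_{2j-1}\rangle\ne0$ if and only if $i+j=k+p-1$ for some $k\in\t(G)$.
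\end{theorem}

The difficult part is to show that, in the mod $p$ cohomology of $BG$, the Steenrod operation $\P^1$ applied to a generator contains every quadratic monomial of the right degree. In \cite{HKO} this is done by finding explicit invariants of the Weyl group of $\mathrm{E}_8$, restricting them to smaller groups, and calculating $\P^1$ group by group and prime by prime, with some cases taken from \cite{HK}.

The purpose of this paper is to prove Theorem \ref{main} without these calculations. We regard $\P^1$ as differentiation along the vector field $\theta(t)=(t_1^p,\ldots,t_\ell^p)$. In characteristic $p$ this vector field has derivative zero, so the gradient of $\P^1f$ is the Hessian of $f$ applied to $\theta$. The fact that $\theta$ vanishes only at the origin yields one nonzero quadratic term, and the Hessians of the generators carry it to all the others. The only results quoted are classical ones: Serre's on the homotopy groups of spheres, Borel's on the cohomology of $BG$, and Solomon's on invariant differential forms. The table above is used through three elementary properties, listed in Lemma \ref{type}. In particular, the theorem of Hamanaka and Kono is reproved rather than used.

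\begin{remark}
The reduction to $\P^1$ is that of \cite{HK,KK,HKO}. The invariant theory below has the following antecedents in characteristic zero. The linear part of the inner product of the gradients of two invariants was related to a commutative algebra by Arnol'd \cite{A} and Givental' \cite{G}, and such algebras arise from flat metrics in \cite{BN,D}. Evaluating these inner products at an eigenvector of a Coxeter element is a device from the theory of flat generators \cite{Sa}. Lemma \ref{regular} is a mod $p$ form of a special case of the criterion for regular numbers \cite{Sp,LS}. Hessians acting on gradients appear in \cite{GMS}, and the counterpart of Proposition \ref{product} over $\mathbb{C}$ is found in De Concini, Papi and Procesi \cite{DPP}. We need nonvanishing modulo $p$, and we prove it directly, without appeal to these works.
\end{remark}

In \S 2 we reduce Theorem \ref{main} to a statement on the quadratic terms of $\P^1$ (Theorem \ref{P}), build a commutative algebra out of Hessians, and express those terms as products in this algebra. In \S 3 we show that these products are nonzero.

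\section{Mod $p$ cohomology of $BG$}

From now on $G$ is exceptional, $p>h$, and $\t=\t(G)$. Note that $p\ge7$ and that the entries of $\t$ are distinct.

\subsection{Reduction}

We first dispose of the easy half of Theorem \ref{main}. By Serre \cite{Se} (see also \cite{To}), for odd $n\ge3$ the group $\pi_{n+m}(S^n)_{(p)}$ is zero if $m<4p-6$ and $m\ne0,2p-3$. By \eqref{splitting}, the product $\langle\epsilon_{2i-1},\epsilon_{2j-1}\rangle$ lies in the sum over $k\in\t$ of these groups with $n=2k-1$ and $m=2(i+j-k)-1$. Here $m$ is odd and $m\le4h-5<4p-6$. So if the product is nonzero, then $m=2p-3$, that is, $i+j=k+p-1$, for some $k\in\t$.

For the converse, let $T$ be a maximal torus of $G$ and $W$ the Weyl group. The order $|W|=\prod_{k\in\t}k$ is prime to $p$, so by Borel's theorem \cite{Bo,MT},
$$H^*(BG;\Z/p)\cong H^*(BT;\Z/p)^W=\Z/p[x_k\mid k\in\t],\qquad|x_k|=2k,$$
and $H^*(G;\Z/p)$ is the exterior algebra on the cohomology suspensions of the $x_k$. Regarding $\P^1x_k$ as a polynomial in the generators, we put
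$$\lambda^k_{ij}=\frac{\partial^2(\P^1x_k)}{\partial x_i\,\partial x_j}(0)\qquad(i,j,k\in\t).$$
This number is symmetric in $i$ and $j$, and it is zero unless $i+j=k+p-1$.

\begin{lemma}
[cf. \cite{HK,KK,HKO}]
\label{criterion}
If $\lambda^k_{ij}\ne0$, then $\langle\epsilon_{2i-1},\epsilon_{2j-1}\rangle\ne0$.
\end{lemma}

\begin{proof}
If the Samelson product is zero, so is the Whitehead product of the adjoints of $\epsilon_{2i-1}$ and $\epsilon_{2j-1}$. These adjoints are then the restrictions of a map $\mu:S^{2i}\times S^{2j}\to BG_{(p)}$. They pull $x_i$ and $x_j$ back to nonzero classes $u$ and $u'$ on the respective spheres, since $\epsilon_{2i-1}$ and $\epsilon_{2j-1}$ are detected by the exterior generators. As $i+j=k+p-1>h$, we have $\mu^*x_a=\delta_{ai}u+\delta_{aj}u'$ for all $a\in\t$. Hence $\P^1\mu^*x_k=\mu^*\P^1x_k=\lambda^k_{ij}uu'\ne0$, also when $i=j$. This is impossible in a product of spheres.
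\end{proof}

Thus Theorem \ref{main} is a consequence of the next statement.

\begin{theorem}
\label{P}
If $i,j,k\in\t$ and $i+j=k+p-1$, then $\lambda^k_{ij}\ne0$.
\end{theorem}

We record what we need to know about the types.

\begin{lemma}
\label{type}
\begin{enumerate}
\item If $k\in\t$, then $h+2-k\in\t$.
\item If $d\in\t$ and $d>2h/3$, then $d+2\notin\t$.
\item If $a,b,c,d\in\t$ and $a+b+c+d=h+6$, then $a+b-2\in\t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are read off from the table. Part (3) is trivial if $a$ or $b$ is $2$, and follows from (1) if $c$ or $d$ is $2$. Up to order, the only quadruples without a $2$ are $(6,6,6,6)$ for $\mathrm{E}_7$ and $(8,8,8,12)$ for $\mathrm{E}_8$, and we have $10\in\t(\mathrm{E}_7)$ and $14,18\in\t(\mathrm{E}_8)$.
\end{proof}

\subsection{Gradients of the generators}

Let $K$ be an algebraic closure of $\Z/p$, and put $V=\pi_1(T)\otimes K$. Then $H^*(BT;K)$ is the ring $K[V]$ of polynomial functions on $V$, and
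$$R=K[V]^W=K[x_k\mid k\in\t].$$
Degree will now mean polynomial degree on $V$, so that $x_k$ has degree $k$. Let $\m$ be the ideal of $R$ generated by the $x_k$.

The coroot lattice $\pi_1(T)$ has a $W$-invariant integral inner product of determinant at most $4$. This gives a nondegenerate symmetric form $(-,-)$ on $V$, and we take $x_2(t)=\frac12(t,t)$. The gradient of $f\in K[V]$ is the polynomial map $\nabla f:V\to V$ which corresponds to $df$ under this form. It is $W$-equivariant if $f\in R$, and $\nabla x_2(t)=t$.

Since $W$ is finite, the map $(x_k)_{k\in\t}:V\to K^{\dim V}$ is onto and its fibers are the $W$-orbits. For each $d\in\t$ we may therefore choose a vector $v_d\ne0$ with
$$x_d(v_d)=1,\qquad x_k(v_d)=0\quad(k\ne d).$$
The only monomials in the generators which are nonzero at $v_d$ are the powers of $x_d$. So for homogeneous $f\in R$ with $0<\deg f<2d$,
\begin{equation}
\label{evaluation}
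f(v_d)\ne0\quad\Longrightarrow\quad\deg f=d\ \text{ and }\ f\equiv f(v_d)x_d\mod\m^2.
\end{equation}

\begin{lemma}
\label{regular}
If $d\in\t$ and $d>2h/3$, then the vectors $\nabla x_k(v_d)$, $k\in\t$, form a basis of $V$.
\end{lemma}

\begin{proof}
Put $v=v_d$, let $\Gamma\subset W$ be its stabilizer, and let $I_z\subset K[V]$ denote the ideal of a point $z$. For each $\phi\in K[V]^\Gamma$ there is $f\in R$ such that
\begin{equation}
\label{jet}
f\equiv\phi\mod I_v^3.
\end{equation}
Indeed, the Chinese remainder theorem gives $\psi\in\phi+I_v^3$ which lies in $I_z^3$ for all $z\in Wv\setminus\{v\}$, and we can take $f=|\Gamma|^{-1}\sum_{w\in W}\psi\circ w$. If $\Gamma$ acts trivially on $V$, then \eqref{jet} applies to all linear $\phi$. In that case the $\nabla x_k(v)$ span $V$ by the chain rule, and so they form a basis. It thus suffices to show that $U=(V^\Gamma)^\perp$ is zero.

Averaging over $\Gamma$ is a self-adjoint projection onto $V^\Gamma$, so $V=V^\Gamma\oplus U$ and the form is nondegenerate on $U$. Define $\phi\in K[V]^\Gamma$ by $\phi(t+u)=(u,u)$ for $t\in V^\Gamma$, $u\in U$, and choose $f$ as in \eqref{jet}. Let $\zeta\in K$ be a primitive $d$-th root of unity. The $x_k$ take the same values at $v$ and $\zeta v$, so $g=\zeta w$ fixes $v$ for some $w\in W$. This $w$ normalizes $\Gamma$, hence preserves $V^\Gamma$ and $U$. Putting $y_k=x_k-x_k(v)$, we get
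$$\phi\circ g=\zeta^2\phi,\qquad y_k\circ g=\zeta^ky_k.$$
Expand $f$ in monomials in the $y_k$. Since $I_v^3$ is stable under $g$, the congruence \eqref{jet} remains true when we discard the monomials whose eigenvalue is not $\zeta^2$. We have $d>2$, and by Lemma \ref{type}(2) the only $k\in\t$ congruent to $2$ modulo $d$ is $2$ itself. So we may assume that
$$f=cy_2+(\text{terms with at least two factors }y_k),\qquad c\in K.$$
Then $cv=\nabla f(v)=\nabla\phi(v)=0$, so $c=0$. Each $\nabla y_k(v)$ lies in $V^\Gamma=U^\perp$, so $y_k(v+u)$ vanishes to order at least two as a polynomial in $u\in U$. Hence $f(v+u)$ vanishes to order at least four. But by \eqref{jet} its quadratic part is $(u,u)$. Therefore $U=0$.
\end{proof}

\subsection{Hessians of the generators}

We use Solomon's theorem \cite{So}, which holds for a finite reflection group whenever the characteristic does not divide its order \cite[\S7.3]{Be}: \emph{the $W$-invariant polynomial differential forms on $V$ form the exterior algebra over $R$ on the $dx_k$.}

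For $1$-forms, this says that the $R$-module $M$ of $W$-equivariant polynomial maps $V\to V$ is free on the $\nabla x_k$. So the graded vector space
$$A=M/\m M$$
has as a basis the classes $e_k$ of $\nabla x_k$ for $k\in\t$. We set $e_k=0$ for $k\notin\t$. Let $H_k:V\to\mathrm{End}(V)$ be the Hessian of $x_k$, that is, the derivative of $\nabla x_k$. It is equivariant with self-adjoint values. It acts $R$-linearly on $M$ by pointwise multiplication, and hence acts on $A$.

\begin{lemma}
\label{algebra}
There is a commutative and associative product on $A$ such that $H_k$ acts as multiplication by $(k-1)e_k$. It satisfies $e_ae_b\in Ke_{a+b-2}$.
\end{lemma}

\begin{proof}
The commutator $[H_a,H_b]$ is equivariant with skew-adjoint values, so it corresponds to an invariant $2$-form. By Solomon's theorem it is an $R$-linear combination of the operators
$$X\mapsto(\nabla x_c,X)\nabla x_d-(\nabla x_d,X)\nabla x_c\qquad(c,d\in\t).$$
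For $X\in M$, the two inner products are invariants vanishing at the origin, so they lie in $\m$. Thus the operators $H_k$ on $A$ commute. Let $B$ be the unital algebra which they generate. Euler's formula gives $H_ke_2=(k-1)e_k$, where $k-1\ne0$ in $K$, so the map $B\to A$, $\beta\mapsto\beta e_2$, is onto. It is also injective, since $\beta e_2=0$ implies $\beta A=\beta Be_2=B\beta e_2=0$. We transport the product of $B$ to $A$. The last assertion follows by comparing degrees.
\end{proof}

\begin{proposition}
\label{product}
If $a$, $b$ and $a+b-2$ belong to $\t$, then $e_ae_b\ne0$.
\end{proposition}

\begin{proof}
Suppose first that $d=a+b-2>2h/3$, and let $a\le b$. By Lemma \ref{regular} and the nondegeneracy of the form, there is $c\in\t$ such that the invariant $f=(\nabla x_a,\nabla x_c)$ is nonzero at $v_d$. Its degree satisfies $0<a+c-2<d/2+h<2d$. So \eqref{evaluation} shows that $c=b$ and $f\equiv f(v_d)x_d\bmod\m^2$. Reducing the identity $H_a\nabla x_b+H_b\nabla x_a=\nabla f$ modulo $\m M$, we obtain
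$$(a+b-2)e_ae_b=f(v_d)e_d\ne0.$$

In general, $c=h+4-a-b$ belongs to $\t$ by Lemma \ref{type}(1). So it is enough to show that $e_ae_be_c\ne0$ for all $a,b,c\in\t$ with $a+b+c=h+4$. This statement is symmetric, and we may assume that $c$ is the smallest of the three. Then $d=a+b-2=h+2-c$ belongs to $\t$ and is at least $(2h+2)/3$. By the first case, $e_ae_b$ is a nonzero multiple of $e_d$. By the first case again, $e_de_c\ne0$, because $d+c-2=h$.
\end{proof}

\subsection{The quadratic part of $\P^1x_k$}

Let $t_1,\ldots,t_\ell$ be the coordinates on $V$ given by a basis of $\pi_1(T)$, and put $\theta(t)=(t_1^p,\ldots,t_\ell^p)$. Since $W$ acts by matrices with entries in $\Z/p$, we have $\theta\in M$. Write
$$\theta=\sum_{b\in\t}F_b\nabla x_b,$$
where $F_b\in R$ is homogeneous of degree $p+1-b>0$. The class of $\theta$ in $\m M/\m^2M=(\m/\m^2)\otimes A$ then has the form
$$\sum_{i\in\t}x_i\otimes\theta_i,\qquad\theta_i\in Ke_{p+1-i}.$$

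\begin{proposition}
\label{formula}
\begin{enumerate}
\item If $i,j,k\in\t$ and $i+j=k+p-1$, then
$$\lambda^k_{ij}e_j=(k-1)e_k\theta_i.$$
\item If $p<2h$, then $\theta_h\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Extended $K$-linearly, $\P^1$ is the derivation of $K[V]$ which sends each coordinate to its $p$-th power. Hence $\P^1x_k=(\nabla x_k,\theta)$. The derivative of $\theta$ is zero, so
$$\nabla(\P^1x_k)=H_k\theta.$$
In $(\m/\m^2)\otimes A$, the right side is $\sum_ix_i\otimes(k-1)e_k\theta_i$ by Lemma \ref{algebra}, and the left side is $\sum_{i,j}x_i\otimes\lambda^k_{ij}e_j$ by the chain rule. Now compare the coefficients of $x_i$.

(2) Since $v_h\ne0$, we have $\theta(v_h)\ne0$, so $F_b(v_h)\ne0$ for some $b\in\t$. As $0<\deg F_b<2h$, it follows from \eqref{evaluation} that $b=p+1-h$ and $\theta_h=F_b(v_h)e_b\ne0$.
\end{proof}

\section{Proof of Theorem \ref{P}}

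If $\theta_i\ne0$, then $p+1-i\in\t$ and $\theta_i$ is a nonzero multiple of $e_{p+1-i}$. When $i+j=k+p-1$, we also have $k+(p+1-i)-2=j$. So Propositions \ref{product} and \ref{formula}(1) show that, for all $i,j,k\in\t$ with $i+j=k+p-1$,
\begin{equation}
\label{equivalence}
\lambda^k_{ij}\ne0\quad\Longleftrightarrow\quad\theta_i\ne0.
\end{equation}

Fix such $i,j,k$. Then $p=i+j-k+1<2h$, so $\theta_h\ne0$ by Proposition \ref{formula}(2), and in particular $p+1-h\in\t$. Together with Lemma \ref{type}(1), this shows that the four numbers
$$k,\qquad h+2-j,\qquad h+2-i,\qquad p+1-h$$
belong to $\t$. Their sum is $h+6$, so $n=k+h-j$ belongs to $\t$ by Lemma \ref{type}(3). Since $i+h=n+p-1$, we can apply \eqref{equivalence} to the triples $(h,i,n)$, $(i,h,n)$ and $(i,j,k)$ in turn:
$$\theta_h\ne0\quad\Longrightarrow\quad\lambda^n_{ih}=\lambda^n_{hi}\ne0\quad\Longrightarrow\quad\theta_i\ne0\quad\Longrightarrow\quad\lambda^k_{ij}\ne0.$$
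This proves Theorem \ref{P}, and with it Theorem \ref{main}.\qed

\begin{thebibliography}{GMS}

\bibitem[A]{A} V. I. Arnol'd, \emph{Indices of singular points of 1-forms on a manifold with boundary, convolution of invariants of reflection groups, and singular projections of smooth surfaces}, Uspekhi Mat. Nauk \textbf{34} (1979), no. 2, 3--38.

\bibitem[BN]{BN} A. A. Balinskii and S. P. Novikov, \emph{Poisson brackets of hydrodynamic type, Frobenius algebras and Lie algebras}, Soviet Math. Dokl. \textbf{32} (1985), 228--231.

\bibitem[Be]{Be} D. J. Benson, \emph{Polynomial Invariants of Finite Groups}, London Math. Soc. Lecture Note Ser. \textbf{190}, Cambridge Univ. Press, 1993.

\bibitem[Bo]{Bo} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. \textbf{57} (1953), 115--207.

\bibitem[B]{B} R. Bott, \emph{A note on the Samelson product in the classical groups}, Comment. Math. Helv. \textbf{34} (1960), 249--256.

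\bibitem[DPP]{DPP} C. De Concini, P. Papi and C. Procesi, \emph{The adjoint representation inside the exterior algebra of a simple Lie algebra}, Adv. Math. \textbf{280} (2015), 21--46; arXiv:1311.4338.

\bibitem[D]{D} B. Dubrovin, \emph{Differential geometry of the space of orbits of a Coxeter group}, arXiv:hep-th/9303152.

\bibitem[G]{G} A. B. Givental', \emph{Displacement of invariants of groups that are generated by reflections and are connected with simple singularities of functions}, Funct. Anal. Appl. \textbf{14} (1980), 81--89.

\bibitem[GMS]{GMS} M. Granger, D. Mond and M. Schulze, \emph{Partial normalizations of Coxeter arrangements and discriminants}, arXiv:1108.0718.

\bibitem[HK]{HK} H. Hamanaka and A. Kono, \emph{A note on Samelson products and mod $p$ cohomology of classifying spaces of the exceptional Lie groups}, Topology Appl. \textbf{157} (2010), 393--400.

\bibitem[HKO]{HKO} S. Hasui, D. Kishimoto and A. Ohsita, \emph{Samelson products in $p$-regular exceptional Lie groups}, Topology Appl. \textbf{178} (2014), 17--29; arXiv:1403.4998.

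\bibitem[KK]{KK} S. Kaji and D. Kishimoto, \emph{Homotopy nilpotency in $p$-regular loop spaces}, Math. Z. \textbf{264} (2010), 209--224.

\bibitem[KT]{KT} D. Kishimoto and M. Tsutaya, \emph{Samelson products in $p$-regular $\mathrm{SO}(2n)$ and its homotopy normality}, arXiv:1405.0337.

\bibitem[Ku]{Ku} P. G. Kumpel, Jr., \emph{Lie groups and products of spheres}, Proc. Amer. Math. Soc. \textbf{16} (1965), 1350--1356.

\bibitem[LS]{LS} G. I. Lehrer and T. A. Springer, \emph{Reflection subquotients of unitary reflection groups}, Canad. J. Math. \textbf{51} (1999), 1175--1193.

\bibitem[MT]{MT} M. Mimura and H. Toda, \emph{Topology of Lie Groups, I and II}, Transl. Math. Monogr. \textbf{91}, Amer. Math. Soc., 1991.

\bibitem[Sa]{Sa} K. Saito, \emph{On a linear structure of the quotient variety by a finite reflexion group}, Publ. Res. Inst. Math. Sci. \textbf{29} (1993), 535--579.

\bibitem[Se]{Se} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. \textbf{58} (1953), 258--294.

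\bibitem[So]{So} L. Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. \textbf{22} (1963), 57--64.

\bibitem[Sp]{Sp} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem[To]{To} H. Toda, \emph{Composition Methods in Homotopy Groups of Spheres}, Ann. of Math. Studies \textbf{49}, Princeton Univ. Press, 1962.

\end{thebibliography}

\end{document}
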